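\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,algorithm,algorithmic}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{example}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\us}{\underline{s}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\err}{err}

\begin{document}

\title[Cubature for rough Volterra equations]{Cubature of arbitrary order for
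rough stochastic Volterra equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stochastic Volterra equations with a singular kernel such as $t^{H-1/2}$ are
the basic models of rough volatility. Their solutions are neither Markov
processes nor semimartingales, and the weak convergence rates established for
them are at most one. We remove this barrier for equations with bounded smooth
coefficients and completely monotone kernels. For every $H\in(0,1/2)$ and every
$p$ we construct a cubature scheme on Wiener space, with positive weights,
whose weak error with $J$ steps is $O(J^{-p})$. One path costs
$J(\log J)^{O(1)}$ operations, and the cubature formula itself is computed in
$(\log J)^{O(1)}$ operations. No ellipticity or commutativity is assumed. We
also construct an unbiased estimator with finite variance and finite expected
cost, so that root mean square error $\eps$ is reached at cost $O(\eps^{-2})$
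however rough the kernel is. Finally, we obtain every weak order for European
puts in the rough Bergomi model. The construction rests on the Chen relation
for Volterra signatures with finite state space kernels.
\end{abstract}

\keywords{Stochastic Volterra equations, rough volatility, cubature on Wiener
space, Volterra signature, weak approximation, unbiased simulation}
\subjclass[2020]{Primary: 65C30, 60H20; Secondary: 60L10, 65C05, 91G60}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Cubature on Wiener space goes back to Kusuoka \cite{Kus01} and to Lyons and
Victoir \cite{LV04}. On each time step it replaces Brownian motion by finitely
many weighted paths whose signatures have the correct mean up to some level.
For a diffusion with smooth coefficients this gives weak approximations of any
prescribed order.

In models with memory, above all in rough volatility \cite{BFG16}, the
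diffusion is replaced by the solution of a stochastic Volterra equation
\begin{equation}\label{eq:intro}
 X_t=x_0+\sum_{a=1}^q\int_0^t k_a(t-s)V_a(X_s)\dd B^a_s,\qquad 0\le t\le1 .
\end{equation}
Each $B^a$ is either time or a component of a Brownian motion, and the typical
kernel is $t^{H-1/2}$ with $H$ close to zero. The basic numerical task is to
compute $\EE\varphi(X_1)$. We answer the following question in the affirmative.
\begin{quote}
\emph{Does \eqref{eq:intro} admit weak approximation schemes of arbitrarily
high order when the kernel is singular?}
\end{quote}
The order of a scheme can always be raised by hiding work inside a step. We
therefore require that the cost of a step, and that of all precomputations, be
polylogarithmic in the number of steps. To explain the difficulty we begin with
the case without memory.

\textbf{Weak approximation of diffusions.}
When $k_a\equiv1$, the Markov property reduces the global error to a sum of
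one-step errors. Up to any given order, one step is described by a fixed finite
list of iterated integrals, and it suffices to match their moments. The number
of paths needed for this can be kept under control by recombination
\cite{LL12}; see \cite{KCF26} for recent formulas of high degree. Alfonsi and
Bally \cite{AB21} reach any order in a different way, by refining randomly
chosen steps. Multilevel methods \cite{Gil08} and their randomized versions
\cite{McL11,RG15} reduce the cost of a root mean square error $\eps$ to
$O(\eps^{-2})$, provided that successive levels can be coupled closely enough.

\textbf{Weak approximation of Volterra equations.}
For a singular kernel, one step depends on the past through an entire curve,
the forward curve of \cite{AE19a,VZ19}. This curve is only $H$-H\"older at its
left end, so that no fixed finite list of integrals describes the step. The
existing results fall into four groups.

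Feng and Zhang \cite{FZ23} introduced cubature for stochastic Volterra
equations, and theirs is the work closest to ours. They treat kernels with
$H>1/2$, which leaves the rough case open. For general equations with
$H<1/2$, the Euler and Milstein schemes have strong orders $H$ and $2H$, and
the exponent in the resulting multilevel cost bounds blows up as $H\to0$
\cite{RTY21}. For models in which the volatility is a function of a Gaussian
process, the weak rate of Euler-type schemes was improved from $H+1/2$
\cite{BHT22} to $\min(3H+1/2,1)$, under various assumptions and apart from the
borderline case $H=1/6$ \cite{Gas23,FSW25,BJP23}. Finally, replacing the kernel
by a sum of exponentials gives a diffusion, with an error that decays very
quickly in the number of factors \cite{CC98,AE19b,Har21,AK24,BB23}. That
diffusion is stiff. Its largest rate grows like a negative power of the
required accuracy, and the error constants of the classical schemes depend on
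it. Second order has been observed numerically in this approach \cite{BB24}.
We know of no proved weak order above one for a general equation
\eqref{eq:intro} with small $H$.

Our starting point is the work of Hager, Harang, Pelizzari and Tindel
\cite{HHPT26} on computing Volterra signatures of deterministic paths. They
separate what depends on the kernel from what depends on the data, and they
show that for a finite state space kernel the Chen relation becomes an exact
algebraic recursion \cite[Section~4]{HHPT26}. We apply this idea to the law of
the signature. A closed Chen relation allows us to double the length of a
cubature formula and then to recombine it. After $O(\log J)$ doublings we have
a formula for one step which resolves $J^{O(1)}$ substeps, and hence all the
stiff rates. Our results are as follows.

\begin{enumerate}
\item We define a truncated signature of a discrete path which describes one
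step of \eqref{eq:intro}, including its interaction with the past, and which
satisfies a closed Chen relation (Proposition~\ref{prop:chen}). It admits
positive cubature formulas of every degree, which do not depend on the vector
fields (Proposition~\ref{prop:cubature}).

\item For bounded smooth vector fields, completely monotone kernels, every
$H>0$ and every $p$, the resulting scheme with $J$ steps has weak error
$O(J^{-p})$ (Theorem~\ref{thm:main}). It costs $J(\log J)^{O(1)}$ operations
per path (Proposition~\ref{prop:cost}).

\item The same order holds for European puts in the rough Bergomi model,
although the coefficients are then unbounded and the payoff is not smooth
(Corollary~\ref{cor:bergomi}).

\item In the setting of (2), $\EE\varphi(X_1)$ has an unbiased estimator with
finite variance (Theorem~\ref{thm:unbiased}) and finite expected cost. The cost
of a root mean square error $\eps$ is thus $O(\eps^{-2})$ for every $H>0$
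(Corollary~\ref{cor:cost}).
\end{enumerate}

These are statements about asymptotic complexity. The power of $\log J$ that
we obtain grows like $(p/H)^3$, and we make no claim of practical efficiency.
The square-root coefficient of the rough Heston model, for which even pathwise
uniqueness fails \cite{Hub26,Neu26}, is not covered.

\textbf{Outline.}
Section~\ref{sec:sig} contains the basic estimates, the state space lift and
the signature. The scheme is defined and analyzed in Section~\ref{sec:scheme}.
Section~\ref{sec:unbiased} constructs the unbiased estimator, and operations
are counted in Section~\ref{sec:cost}.

\section{Volterra signatures of discrete paths}\label{sec:sig}

This section prepares two things: estimates that are uniform in the stiff
rates, and an algebraic description of many consecutive Euler steps.

\subsection{Preliminaries}
Let $W$ be a $d$-dimensional Brownian motion. Each $B^a$ is either a component
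of $W$, in which case we put $\gamma_a=2$, or $B^a_s=s$, in which case we put
$\gamma_a=1$. Repetitions are allowed. For an input curve $g$ with values in
$\RR^m$ we consider
\begin{equation}\label{eq:sve}
 X_t=g(t)+\sum_{a=1}^q\int_0^t k_a(t-s)V_a(X_s)\dd B^a_s,\qquad 0\le t\le1.
\end{equation}
The following assumption is in force throughout.

\begin{hyp}\label{hyp:main}
The maps $V_a:\RR^m\to\RR^m$ are smooth and bounded, with bounded derivatives
of all orders. There are positive measures $\mu_a$ on $[0,\infty)$ and
constants $H\in(0,1/2)$ and $C_0$ such that
\[
 k_a(t)=\int e^{-\lambda t}\mu_a(\mathrm d\lambda)\quad(t>0),\qquad
 k_a(t)\le C_0\,t^{H-1/\gamma_a}\quad(0<t\le1).
\]
\end{hyp}

\begin{example}
Let $0<\beta\le1$ and $\lambda\ge0$. With $H$ small enough, the kernel
$t^{\beta-1}e^{-\lambda t}$ is allowed in front of Brownian motion if
$\beta>1/2$, and in front of time for every $\beta$. This includes fractional,
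Gamma and constant kernels. As the kernel may vary with $a$, some coordinates
of $X$ may be rough while others are semimartingales.
\end{example}

\begin{nota}
We fix a truncation level $N\ge1$. We write $\|\cdot\|_r$ for the norm of
$L^r(\PP)$, and $\|\varphi\|_{C^n}$ for the largest supremum norm of $\varphi$
and its derivatives up to order $n$. The letter $C$ denotes constants that
depend only on $m,d,q,H,C_0,N$, on $\max_a\|V_a\|_{C^{N+1}}$, and on the
exponent $r$ when one is present. They never depend on an initial condition, a
step size or the rates introduced below.
\end{nota}

For $r\ge2$ and predictable $\phi$, the Burkholder--Davis--Gundy and Minkowski
inequalities give
\begin{equation}\label{eq:bdg}
 \Big\|\int_0^t\phi_s\dd B^a_s\Big\|_r
 \le C\Big(\int_0^t\|\phi_s\|_r^{\gamma_a}\dd s\Big)^{1/\gamma_a}.
\end{equation}
If $k$ is nonincreasing and $0\le k\le k_a$, then for $0<u\le1$
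\begin{equation}\label{eq:shift}
 \|k-k(\cdot+u)\|_{L^{\gamma_a}(0,1)}\le\|k\|_{L^{\gamma_a}(0,u)}\le Cu^H .
\end{equation}
The first inequality follows by integrating $(x-y)^{\gamma}\le
x^{\gamma}-y^{\gamma}$, which holds for $x\ge y\ge0$ and $\gamma\ge1$. We use
Gronwall's lemma in the following form.

\begin{lem}\label{lem:gronwall}
Let $e\ge0$ be bounded on $[0,\tau]\subset[0,1]$, and put
$e^*(s)=\sup_{[0,s]}e$. If
\[
 e(t)\le A+C\sum_a\big\|k_a(t-\cdot)\,e^*\big\|_{L^{\gamma_a}(0,t)},
 \qquad t\le\tau,
\]
then $e\le CA$ on $[0,\tau]$, with a larger constant.
\end{lem}

\begin{proof}
Let $e_\beta=\sup_t\exp(-\beta t)e(t)$ with $\beta>0$. Then
$e^*(s)\le e_\beta\exp(\beta s)$, and hence
\[
 e_\beta\le A+Ce_\beta\sum_a
 \big\|C_0\,t^{H-1/\gamma_a}\exp(-\beta t)\big\|_{L^{\gamma_a}(0,1)}.
\]
For $\beta$ large the last term is at most $e_\beta/2$.
\end{proof}

In the same weighted norm, Picard iteration for \eqref{eq:sve} is a
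contraction. Thus \eqref{eq:sve} has a unique strong solution $X^g$ for every
input $g$ that is measurable at time zero and continuous in $L^2$. By
\eqref{eq:bdg} and Lemma~\ref{lem:gronwall},
\begin{equation}\label{eq:lip}
 \sup_{t\le\tau}\|X^g_t-X^{g'}_t\|_2\le C\sup_{t\le\tau}\|g(t)-g'(t)\|_2 .
\end{equation}

\subsection{The state space lift}
We approximate the kernels by Gaussian quadrature on geometric intervals, as in
\cite{Har21,BB23}. The proof is included because we need the uniform bound
\eqref{eq:weights}.

\begin{lem}\label{lem:kernel}
For every $n\ge1$ there is a sum
$k^n_a(t)=\sum_\lambda c_{a,\lambda}e^{-\lambda t}$ of at most $n(n+1)$ terms,
with $\lambda\ge0$ and $c_{a,\lambda}\ge0$, such that $k_a^n\le k_a$,
\[
 \|k_a-k_a^n\|_{L^{\gamma_a}(0,1)}\le C2^{-nH},
\]
and
\begin{equation}\label{eq:weights}
 \sum_\lambda c_{a,\lambda}\,(u\wedge\lambda^{-1})^{1/\gamma_a}\le Cu^H,
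 \qquad0<u\le1 .
\end{equation}
\end{lem}

\begin{proof}
We drop the index $a$. For $x\ge1$ we have $\mu([0,x])\le e\,k(1/x)\le
Cx^{1/\gamma-H}$. Put $I_0=[0,1]$ and $I_j=(2^{j-1},2^j]$. Discard the part of
$\mu$ on $(2^n,\infty)$. On each of $I_0,\dots,I_n$ replace $\mu$ by its
$n$-point Gauss rule, or keep it if it is carried by at most $n$ points. The
rule has positive weights, nodes in $\bar I_j$ and total mass $\mu(I_j)$. Since
$0<H<1/\gamma$, the left side of \eqref{eq:weights} is at most
\[
 C\sum_{j\ge0}2^{j(1/\gamma-H)}(u\wedge2^{-j})^{1/\gamma}\le Cu^H .
\]

The error of the Gauss rule for a smooth function $f$ equals
$f^{(2n)}(\zeta)/(2n)!$, for some $\zeta\in\bar I_j$, times the minimum of
$\int_{I_j}\pi^2\dd\mu$ over monic polynomials $\pi$ of degree $n$; see
\cite{Gau04}. For $f(\lambda)=e^{-\lambda t}$ it is therefore nonnegative,
which gives $k^n\le k$. Taking for $\pi$ the $n$-th power of the distance to
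the midpoint, we bound it by
\[
 \frac{(|I_j|t)^{2n}e^{-\zeta t}}{(2n)!}\,4^{-n}\mu(I_j)\le4^{-n}\mu(I_j),
 \qquad 0<t\le1.
\]
Here we used $\zeta\ge|I_j|$ for $j\ge1$, and $|I_0|t\le1$. These errors sum to
at most $4^{-n}\mu([0,2^n])\le C2^{-n}$. By Minkowski's inequality, the
discarded part has $L^\gamma$ norm at most
$\int_{(2^n,\infty)}\lambda^{-1/\gamma}\mu(\mathrm d\lambda)\le C2^{-nH}$.
\end{proof}

\begin{defn}
Let $\Lambda\subset[0,\infty)$ be a finite set containing $0$. A \emph{state}
is a family $z=(z^\lambda)_{\lambda\in\Lambda}$ of vectors in $\RR^m$. We put
\begin{align*}
 g_z(t)&=\sum_\lambda e^{-\lambda t}z^\lambda,&
 (S_tz)^\lambda&=e^{-\lambda t}z^\lambda,\\
 |z|_1&=\sum_\lambda|z^\lambda|,&
 \osc_u(z)&=\sum_\lambda(1\wedge\lambda u)|z^\lambda| ,
\end{align*}
and write $X^z$ for the solution of \eqref{eq:sve} with input $g_z$.
\end{defn}

Note that $g_{S_tz}=g_z(t+\cdot)$, that $|g_z|\le|z|_1$, and that
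$|g_z(t+s)-g_z(t)|\le\osc_u(z)$ for $0\le s\le u$. The constant input $x_0$
corresponds to the state $z_0$ with $z_0^0=x_0$ and all other components zero.

\subsection{The Euler scheme}
Let $0<\delta\le1$ and $\us=\delta\lfloor s/\delta\rfloor$. Given a
deterministic state $z$ and nonincreasing kernels $0\le\bar k_a\le k_a$, the
Euler scheme is
\begin{equation}\label{eq:euler}
 \bar X_t=g_z(t)+\sum_a\int_0^t\bar k_a(t-\us)V_a(\bar X_{\us})\dd B^a_s .
\end{equation}
Observe that $\bar k_a(t-\us)\le k_a(t-s)$. The forward curves of $X^z$ and
$\bar X$ at time $h$ are
\begin{align*}
 g^h(u)&=g_z(h+u)+\sum_a\int_0^hk_a(h+u-s)V_a(X^z_s)\dd B^a_s,\\
 \bar g^h(u)&=g_z(h+u)+\sum_a\int_0^h\bar k_a(h+u-\us)V_a(\bar X_{\us})\dd B^a_s .
\end{align*}

\begin{lem}\label{lem:euler}
Let $\eta=\max_a\|k_a-\bar k_a\|_{L^{\gamma_a}(0,1)}$. For $h,u\ge0$ with
$h+u\le1$,
\[
 \|g^h(u)-\bar g^h(u)\|_2\le C\big(\eta+\delta^H+\osc_\delta(z)\big).
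\]
In particular, the same bound holds for $\|X^z_h-\bar X_h\|_2$.
\end{lem}

\begin{proof}
Let $A=\eta+\delta^H+\osc_\delta(z)$ and $e(t)=\|X^z_t-\bar X_t\|_2$. Since the
$V_a$ are bounded, $e$ is bounded, and \eqref{eq:bdg} and \eqref{eq:shift} give
$\|X^z_s-X^z_{\us}\|_2\le CA$. With $t=h+u$, the integrand of
$g^h(u)-\bar g^h(u)$ is
\[
 \big(k_a(t-s)-\bar k_a(t-\us)\big)V_a(\bar X_{\us})
 +k_a(t-s)\big(V_a(X^z_s)-V_a(\bar X_{\us})\big).
\]
By \eqref{eq:shift}, the first bracket has $L^{\gamma_a}(0,t)$ norm at most
$\eta+C\delta^H$. Using \eqref{eq:bdg} and $k_a(t-s)\le k_a(h-s)$ we obtain
\[
 \|g^h(u)-\bar g^h(u)\|_2\le
 CA+C\sum_a\|k_a(h-\cdot)\,e^*\|_{L^{\gamma_a}(0,h)} .
\]
For $u=0$ the left side is $e(h)$, so Lemma~\ref{lem:gronwall} gives $e\le CA$.
Inserting this bound proves the claim for all $u$.
\end{proof}

Let $\|\varphi\|_{C^{N+1}}\le1$, let $\tau\in[0,1]$, and let $\Xi$ be a
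measurable functional of the Brownian path with $|\Xi|\le1$. We define the
value function
\begin{equation}\label{eq:value}
 U^\Xi_\tau(z)=\EE\big[\Xi(W)\,\varphi(X^z_\tau)\big],\qquad U_\tau=U^1_\tau .
\end{equation}
The weight $\Xi$ will only be needed in Section~\ref{sec:unbiased}. The next
lemma shows that small perturbations of the state act through their moments,
uniformly in $\Lambda$.

\begin{lem}\label{lem:moments}
Let $F,F'$ be random states whose coordinates have the same mixed moments up to
order $N$. Then for every state $z$,
\[
 \big|\EE U^\Xi_\tau(z+F)-\EE U^\Xi_\tau(z+F')\big|
 \le C\big(\EE|F|_1^{N+1}+\EE|F'|_1^{N+1}\big).
\]
\end{lem}

\begin{proof}
Define $\bar U$ as in \eqref{eq:value}, with $X^z$ replaced by the Euler scheme
for $\bar k_a=k_a$. This scheme is a finite recursion. It is smooth in $z$, and
its derivatives are bounded by polynomials in finitely many Gaussian variables.
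Hence $\bar U$ is of class $C^{N+1}$.

Fix a state $f$, start the scheme from $z+\theta f$, and let $Y_j$ be its
$j$-th derivative in $\theta$. Then
\[
 Y_j(t)=\mathbf 1_{\{j=1\}}g_f(t)+\sum_a\int_0^tk_a(t-\us)
 \big(DV_a(\bar X_{\us})Y_j(\us)+\mathcal R_{a,j}(\us)\big)\dd B^a_s .
\]
By Fa\`a di Bruno's formula, $\mathcal R_{a,j}$ is a linear combination of
terms $D^iV_a(\bar X)[Y_{j_1},\dots,Y_{j_i}]$ with $i\ge2$ and
$j_1+\dots+j_i=j$. Induction on $j$, using H\"older's inequality,
\eqref{eq:bdg} and Lemma~\ref{lem:gronwall}, gives
\[
 \|Y_j(t)\|_r\le C|f|_1^j,\qquad j\le N+1,\quad r\ge2,
\]
uniformly in $\theta$ and $\delta$. It follows that
$|\partial_\theta^{N+1}\bar U(z+\theta f)|\le C|f|_1^{N+1}$. Thus
$\bar U(z+f)$ differs from a polynomial of degree $N$ in $f$ by at most
$C|f|_1^{N+1}$. This polynomial has the same mean at $F$ and at $F'$, which
proves the claim for $\bar U$. As $\delta\to0$, Lemma~\ref{lem:euler} shows
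that $\bar U\to U^\Xi_\tau$ pointwise, and we conclude by bounded convergence.
\end{proof}

\subsection{The signature and its Chen relation}
From now on $\bar k_a=k_a^n$. The set $\Lambda$ contains the rates of these
kernels, and $c_{a,\lambda}=0$ if $\lambda$ does not occur in $k^n_a$. The Euler
scheme then acts on states. To free it from the vector fields we treat their
Taylor coefficients as variables.

Let $v=(v_1,\dots,v_q)$ be a tuple of polynomial maps $\RR^m\to\RR^m$ of degree
at most $N$, identified with the vector of its coefficients. For an increment
$b\in\RR^q$ and a state $w$ put
\begin{equation}\label{eq:elementary}
 \mathsf e_b(w,v)^\lambda=e^{-\lambda\delta}
 \Big(w^\lambda+\sum_a c_{a,\lambda}\,b^a\,v_a\big(g_w(0)\big)\Big).
\end{equation}
This is a polynomial in $(w,v)$ without constant term. We compose such maps in
the variable $w$, keeping $v$ fixed, and write $\pi_{\le N}$ for truncation at
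total degree $N$ in $(w,v)$.

\begin{defn}
For a discrete path $\bb=(b_1,\dots,b_L)\in(\RR^q)^L$, write in multi-index
notation
\[
 \Phi_\bb(w,v)=\pi_{\le N}\big(\mathsf e_{b_L}\circ\dots\circ\mathsf e_{b_1}\big)(w,v)
 =S_{L\delta}w+\sum_{\substack{|\beta|\ge1\\|\alpha|+|\beta|\le N}}
 \xi_{\alpha\beta}(\bb)\,w^\alpha v^\beta .
\]
We call $\xi(\bb)=(\xi_{\alpha\beta}(\bb))$ the \emph{signature} of $\bb$. Each
scalar entry of $\xi_{\alpha\beta}$ is given the \emph{weight} $|\beta|$. The
weight of a monomial in these entries is the sum of the weights of its factors,
and the weight of a polynomial is the largest weight of its monomials.
\end{defn}

\begin{example}
Let $m=q=1$, $N\ge2$ and $v(x)=v_{(0)}+v_{(1)}x+\cdots$. The coefficients of
$v_{(0)}$ and of $v_{(0)}v_{(1)}$ in $\Phi^\lambda_\bb$ are
\[
 c_\lambda\sum_{l}e^{-\lambda(L-l+1)\delta}b_l
 \qquad\text{and}\qquad
 c_\lambda\sum_{l'<l}e^{-\lambda(L-l+1)\delta}\,k^n\big((l-l')\delta\big)\,b_{l'}b_l .
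\]
These are discrete It\^o versions of the first two levels of the lifted
Volterra signature in \cite[Section~4]{HHPT26}. The higher coefficients of $v$
produce branched iterated sums, and the monomials containing $w$ record the
interaction with the past.
\end{example}

\begin{prop}\label{prop:chen}
Let $\bb\bb'$ be the concatenation of two discrete paths. Then
\begin{equation}\label{eq:chen}
 \Phi_{\bb\bb'}=\pi_{\le N}(\Phi_{\bb'}\circ\Phi_\bb).
\end{equation}
In particular, each entry of $\xi_{\alpha\beta}(\bb\bb')$ is a polynomial of
weight at most $|\beta|$ in the entries of $\xi(\bb)$ and $\xi(\bb')$. Apart
from their lengths, this polynomial does not depend on the paths.
\end{prop}

\begin{proof}
The maps have no constant term. Terms of degree above $N$ in either factor
therefore only contribute terms of degree above $N$ to the composition, which
gives \eqref{eq:chen}. In every term of the expanded composition, the degree in
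$v$ equals the sum of the weights of the signature entries that occur.
\end{proof}

\section{Cubature scheme of arbitrary order}\label{sec:scheme}

We first construct cubature formulas for the signature. We then define the
scheme, state the main theorem and prove it.

\subsection{Cubature formulas}
Let $\Delta B\in(\RR^q)^L$ be the sequence of the first $L$ increments of $B$
on the grid of mesh $\delta$.

\begin{defn}
A \emph{cubature formula} of degree $M$ and length $L$ is the law of a random
path $\bb\in(\RR^q)^L$ that takes finitely many values and satisfies
\[
 \EE P(\xi(\bb))=\EE P(\xi(\Delta B))
\]
for every polynomial $P$ of weight at most $M$.
\end{defn}

The construction alternates Chen's relation with the recombination step of
Litterer and Lyons \cite{LL12}.

\begin{prop}\label{prop:cubature}
Let $D$ be the number of scalar entries of $\xi$, let $M\ge1$, and put
$K=(1+D)^M$. For every $j\ge0$ there is a cubature formula of degree $M$ and
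length $2^j$ with at most $K$ paths.
\end{prop}

\begin{proof}
There are at most $K$ monomials of weight at most $M$, including the constant.
Suppose that a formula has more than $K$ paths. For any $K+1$ of them, the
vectors of values of these monomials satisfy a nontrivial linear relation. Its
coefficients sum to zero, so one of them is positive. Subtract from the
probabilities the largest multiple of the relation that keeps them nonnegative.
This preserves the means of the monomials and removes a path. Repeating this
step reduces any formula to at most $K$ paths. We call this procedure
\textsc{Reduce}.

For length one, $\xi(b)$ is linear in $b$. The $d$-fold product of the
$M$-point Gauss--Hermite rule, applied to the increment of $W$, is therefore a
cubature formula of degree $M$.

Now let $\bb,\bb'$ be independent samples from a formula of length $L$. If $P$
has weight at most $M$, Proposition~\ref{prop:chen} writes $P(\xi(\bb\bb'))$ as
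a linear combination of products $P_1(\xi(\bb))P_2(\xi(\bb'))$, where $P_1$ and
$P_2$ have weight at most $M$. The same identity holds for the two halves of a
Brownian sequence of length $2L$, which are independent and identically
distributed. Hence the law of $\bb\bb'$ is a cubature formula of length $2L$.
Apply \textsc{Reduce} and iterate.
\end{proof}

This construction uses only the signatures of the paths. The paths themselves,
which will be very long, are never stored.

\subsection{The scheme}

\begin{nota}\label{not:levels}
Given $p\in\mathbb N$, choose $N$ odd with $H(N+1)\ge p+1$, and put
$M=N(N+1)$. At \emph{level} $\ell\ge0$ we set
\[
 J=2^\ell,\qquad h=1/J,\qquad n=(N+1)(\ell+1),\qquad\delta=2^{-n},
\]
so that
\begin{equation}\label{eq:small}
 \delta^H\le h^{H(N+1)}\le h^{p+1}.
\end{equation}
The set $\Lambda=\Lambda_\ell$ consists of $0$ and the rates of the kernels
$k^n_a$ used at the levels $0,\dots,\ell$. We denote by $\nu_\ell$ the law of
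the signature under the formula of Proposition~\ref{prop:cubature} with degree
$M$ and length $h/\delta$.
\end{nota}

For a state $z$ let $y=g_z(0)$. Let $w(z)$ be obtained from $z$ by subtracting
$y$ from the component $z^0$, so that $g_{w(z)}=g_z-y$. Let $v(z)$ be the tuple
of Taylor polynomials of degree $N$ of the maps $V_a(y+\cdot)$ at the origin.
One step of the scheme is
\begin{equation}\label{eq:step}
 \Psi(z,\xi)=S_hz+\mathbf 1_{\{\osc_h(z)\le1\}}F(z,\xi),\qquad
 F(z,\xi)=\sum_{\alpha,\beta}\xi_{\alpha\beta}\,w(z)^\alpha v(z)^\beta .
\end{equation}
The indicator guards against the polynomial growth of $F$ in $z$. Given
independent samples $\xi_1,\xi_2,\dots$ from $\nu_\ell$, we put
\begin{equation}\label{eq:chain}
 Z_j=\Psi(Z_{j-1},\xi_j),\qquad 1\le j\le J .
\end{equation}
The output is $\hat X_\ell=g_{Z_J}(0)$, computed from $Z_0=z_0$. The procedure
is summarized in Algorithm~\ref{alg:scheme}.

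\begin{algorithm}[ht]
\caption{Cubature scheme at level $\ell$}\label{alg:scheme}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $x_0$, the vector fields $V_a$, the parameters of
Notation~\ref{not:levels}
\STATE \textbf{Output:} a sample of $\hat X_\ell$
\STATE $\nu\gets$ law of $\xi(b)$ under the Gauss--Hermite rule
\FOR{$i=1,\dots,n-\ell$}
 \STATE $\nu\gets$ image of $\nu\otimes\nu$ under the Chen relation
 \eqref{eq:chen}
 \STATE $\nu\gets\textsc{Reduce}(\nu)$
\ENDFOR
\STATE $Z\gets z_0$
\FOR{$j=1,\dots,J$}
 \STATE draw $\xi$ from $\nu$ and set $Z\gets\Psi(Z,\xi)$
\ENDFOR
\STATE \textbf{return} $\sum_\lambda Z^\lambda$
\end{algorithmic}
\par\noindent\emph{Precomputation.} Lines 3--7 do not involve $x_0$, the vector
fields or the payoff.
\end{algorithm}

\begin{thm}\label{thm:main}
Assume Hypothesis~\ref{hyp:main}, and let $X$ solve \eqref{eq:intro}. For every
$p\in\mathbb N$, every level $\ell\ge0$ and every
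$\varphi\in C_b^{N+1}(\RR^m)$,
\[
 \big|\EE\varphi(\hat X_\ell)-\EE\varphi(X_1)\big|
 \le C\,\|\varphi\|_{C^{N+1}}\,J^{-p}.
\]
\end{thm}

\subsection{Error analysis}
The individual variables $w^\lambda$ and the entries of $\xi$ may be very
large, so we do not estimate the terms of $F$ separately. We write $F$ as a
stochastic integral instead. Let $\bar X$ be the Euler scheme \eqref{eq:euler}
with the kernels $k^n_a$, and put
\[
 \bar F^\lambda=\sum_ac_{a,\lambda}\int_0^he^{-\lambda(h-\us)}
 V_a(\bar X_{\us})\dd B^a_s,
 \qquad\text{so that}\qquad\bar g^h=g_{S_hz+\bar F}.
\]
In this subsection $\Delta B$ has length $h/\delta$.

\begin{lem}\label{lem:taylor}
Let $z$ be a state with $\osc_h(z)\le1$, and put $\omega=h^H+\osc_h(z)$. There
are predictable processes $\Pi_a$ on $[0,h]$ such that
\begin{equation}\label{eq:rep}
 F(z,\xi(\Delta B))^\lambda
 =\sum_ac_{a,\lambda}\int_0^he^{-\lambda(h-\us)}\Pi_a(s)\dd B^a_s
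\end{equation}
and, for every $r\ge2$,
\[
 \|\Pi_a(s)\|_r\le C,\qquad\|V_a(\bar X_{\us})-\Pi_a(s)\|_r\le C\omega^N .
\]
\end{lem}

\begin{proof}
Write $w=w(z)$ and $v=v(z)$. For $\eps\in[0,1]$ and $s,t\le h$ define
recursively
\[
 G^\eps_a(s)=\eps V_a(y+Y^\eps_{\us}),\qquad
 Y^\eps_t=\eps g_w(t)+\sum_a\int_0^tk^n_a(t-\us)G^\eps_a(s)\dd B^a_s .
\]
These quantities are smooth in $\eps$. We have $Y^0=0$, $G^0_a=0$ and
$y+Y^1=\bar X$. Let $F^\eps$ be the right side of \eqref{eq:rep} with $\Pi_a$
replaced by $G^\eps_a$.

The state $\eps S_hw+F^\eps$ is obtained by iterating \eqref{eq:elementary}
along $\Delta B$, starting from $\eps w$, with $\eps V_a(y+\cdot)$ in place of
$v_a$. Since $Y^0=0$, replacing $V_a(y+\cdot)$ by its Taylor polynomial $v_a$
does not change the derivatives of order at most $N$ at $\eps=0$. The Taylor
polynomial of degree $N$ of $\eps S_hw+F^\eps$ is therefore
$\Phi_{\Delta B}(\eps w,\eps v)$. Evaluating it at $\eps=1$ gives
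\eqref{eq:rep} with
\[
 \Pi_a=\sum_{j=1}^N\frac1{j!}\,\partial_\eps^jG^\eps_a\Big|_{\eps=0}.
\]

By Taylor's formula and $\omega\le2$, it remains to show that
\begin{equation}\label{eq:derivatives}
 \|\partial_\eps^jY^\eps_t\|_r\le C\omega^j,\qquad
 \|\partial_\eps^jG^\eps_a(s)\|_r\le C\omega^{j-1},\qquad1\le j\le N+1,
\end{equation}
for all $r\ge2$, uniformly in $\eps$. Suppose this holds for all orders below
$j$. We have
\[
 \partial_\eps^jG^\eps_a
 =j\,\partial_\eps^{j-1}V_a(y+Y^\eps)+\eps\,\partial_\eps^jV_a(y+Y^\eps)
 =\eps DV_a(y+Y^\eps)\,\partial_\eps^jY^\eps+\mathcal R ,
\]
where $\mathcal R$ involves only derivatives of $Y^\eps$ of order below $j$.
Fa\`a di Bruno's formula and H\"older's inequality give
$\|\mathcal R\|_r\le C(\omega^{j-1}+\omega^j)\le C\omega^{j-1}$. Moreover,
$|g_w|\le\omega$ on $[0,h]$, and $\|k_a\|_{L^{\gamma_a}(0,h)}\le Ch^H\le
C\omega$. By \eqref{eq:bdg}, the function
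$e(t)=\|\partial_\eps^jY^\eps_t\|_r$ satisfies the assumption of
Lemma~\ref{lem:gronwall} on $[0,h]$ with $A=C\omega^j$. This proves the first
bound in \eqref{eq:derivatives}, and the second follows.
\end{proof}

Put $\kappa_{a,\lambda}=c_{a,\lambda}\|e^{-\lambda\cdot}\|_{L^{\gamma_a}(0,h)}$.
By \eqref{eq:weights} we have $\sum_{a,\lambda}\kappa_{a,\lambda}\le Ch^H$. If
$\osc_h(z)\le1$, then Lemma~\ref{lem:taylor} and \eqref{eq:bdg} give
\begin{equation}\label{eq:remainder}
 \big\|\,|\bar F-F(z,\xi(\Delta B))|_1\big\|_2\le C\omega^{N+1}
\end{equation}
and, for $\xi=\xi(\Delta B)$,
\begin{equation}\label{eq:increment}
 \|F(z,\xi)^\lambda\|_{N+1}\le C\sum_a\kappa_{a,\lambda},\qquad
 |\EE F(z,\xi)^\lambda|\le C\sum_{a:\gamma_a=1}\kappa_{a,\lambda}.
\end{equation}
Now $F(z,\xi)$ is linear in $\xi$ and has weight at most $N$. Since $N+1$ is
even, $|F(z,\xi)^\lambda|^{N+1}$ is a polynomial of weight at most $M$.
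\emph{Hence \eqref{eq:increment} also holds when $\xi$ has law $\nu_\ell$.}

We use this to show that the forward curves of the scheme are as regular as
those of the equation. For a random state $Z$ put
\[
 [Z]=\sup_{0<u\le1}u^{-H}\|\osc_u(Z)\|_{N+1}.
\]

\begin{lem}\label{lem:stability}
If $Z_0$ is independent of $(\xi_i)$, then the chain \eqref{eq:chain} satisfies
$[Z_j]\le[Z_0]+C$ for $j\le J$.
\end{lem}

\begin{proof}
Write $Z_j=S_{jh}Z_0+\Sigma$, where
\[
 \Sigma=\sum_{i=1}^jS_{(j-i)h}F_i,\qquad
 F_i=\mathbf 1_{\{\osc_h(Z_{i-1})\le1\}}F(Z_{i-1},\xi_i).
\]
Split $F_i^\lambda$ into its conditional mean given the past and a martingale
difference, and apply \eqref{eq:increment} conditionally. We estimate the means
by the triangle inequality, and the martingale by the Burkholder and Minkowski
inequalities. As the $\ell^2$ norm is at most the $\ell^1$ norm, we get for
$\lambda>0$
\begin{align*}
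 \|\Sigma^\lambda\|_{N+1}
 &\le C\sum_a\Big(\sum_{i=0}^{j-1}
 \big(e^{-\lambda ih}\kappa_{a,\lambda}\big)^{\gamma_a}\Big)^{1/\gamma_a}\\
 &=C\sum_ac_{a,\lambda}\|e^{-\lambda\cdot}\|_{L^{\gamma_a}(0,jh)}
 \le C\sum_ac_{a,\lambda}\lambda^{-1/\gamma_a}.
\end{align*}
Since $(1\wedge\lambda u)\lambda^{-1/\gamma_a}\le
(u\wedge\lambda^{-1})^{1/\gamma_a}$, the bound \eqref{eq:weights} yields
$\|\osc_u(\Sigma)\|_{N+1}\le Cu^H$. Finally,
$\osc_u(S_{jh}Z_0)\le\osc_u(Z_0)$.
\end{proof}

We turn to the error of one step. Let $\theta_hW=W_{h+\cdot}-W_h$, and put
\[
 \err_\ell(z)=h^{p+1}+\osc_h(z)^{N+1}+\osc_\delta(z).
\]
By \eqref{eq:small}, every random state satisfies
\begin{equation}\label{eq:err}
 \EE\err_\ell(Z)\le C(1+[Z])^{N+1}h^{p+1}.
\end{equation}

\begin{prop}\label{prop:local}
Let $\xi$ have law $\nu_\ell$ and let $0\le\tau\le1-h$. For every state $z$,
the value functions \eqref{eq:value} satisfy
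\[
 \big|\EE U^\Xi_\tau(\Psi(z,\xi))-U^{\Xi\circ\theta_h}_{\tau+h}(z)\big|
 \le C\err_\ell(z).
\]
\end{prop}

\begin{proof}
The left side is at most $2$, so we may assume that $\osc_h(z)\le1$. Then
$\Psi(z,\xi)=S_hz+F(z,\xi)$, and we make three replacements.

First, $F(z,\xi)$ and $F(z,\xi(\Delta B))$ have the same mixed moments up to
order $N$, because $N^2\le M$. By \eqref{eq:increment}, both satisfy
$\|\,|F|_1\|_{N+1}\le Ch^H$. Lemma~\ref{lem:moments} allows us to replace the
first by the second, with an error of at most $Ch^{H(N+1)}$.

Second, $U^\Xi_\tau$ is Lipschitz for the norm $|\cdot|_1$, by \eqref{eq:lip}.
By \eqref{eq:remainder} we may replace $F(z,\xi(\Delta B))$ by $\bar F$, with
an error of at most $C\omega^{N+1}$.

Third, let $X'$ solve \eqref{eq:sve} with input $\bar g^h=g_{S_hz+\bar F}$ and
Brownian motion $\theta_hW$. As $\bar F$ is independent of $\theta_hW$,
\[
 \EE U^\Xi_\tau(S_hz+\bar F)=\EE\big[\Xi(\theta_hW)\varphi(X'_\tau)\big].
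\]
The process $X^z_{h+\cdot}$ solves the same equation with input $g^h$. By
\eqref{eq:lip} and Lemmas~\ref{lem:kernel} and~\ref{lem:euler},
\[
 \|X'_\tau-X^z_{\tau+h}\|_2\le C\big(\delta^H+\osc_\delta(z)\big).
\]
By \eqref{eq:small}, each of the three errors is at most $C\err_\ell(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\|\varphi\|_{C^{N+1}}\le1$. Let $Z_0$ be any random state
independent of $(\xi_i)$, and let $j\le J$. Since $U_0(z)=\varphi(g_z(0))$,
\[
 \EE\varphi(g_{Z_j}(0))-\EE U_{jh}(Z_0)
 =\sum_{i=1}^j\EE\big[U_{(j-i)h}(Z_i)-U_{(j-i+1)h}(Z_{i-1})\big].
\]
Apply Proposition~\ref{prop:local} to each term, conditionally on $Z_{i-1}$.
By \eqref{eq:err} and Lemma~\ref{lem:stability}, the sum is bounded in absolute
value by $C(1+[Z_0])^{N+1}h^p$. It remains to take $j=J$ and $Z_0=z_0$, for
which $[z_0]=0$.
\end{proof}

\subsection{The rough Bergomi model}
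The constant in Theorem~\ref{thm:main} is uniform enough to allow truncation
arguments. Consider the rough Bergomi model \cite{BFG16} with a flat forward
variance curve,
\begin{align*}
 x_t&=x_0+\vartheta\int_0^t(t-s)^{H-1/2}\dd W^1_s
 -\vartheta^2\int_0^t(t-s)^{2H-1}\dd s,\\
 \mathrm dP_t&=P_t\,e^{x_t}\big(\rho\dd W^1_t+\sqrt{1-\rho^2}\dd W^2_t\big),
\end{align*}
where $H\in(0,1/2)$, $P_0>0$ and $|\rho|<1$. By scaling $P$ we may take the
strike to be $1$. In this subsection constants may also depend on the
parameters of the model.

\begin{cor}\label{cor:bergomi}
For every $p$ and $\ell$, Algorithm~\ref{alg:scheme}, applied with order $p+1$
to an explicit three-dimensional equation and an explicit payoff, produces a
random variable whose mean is $\EE(1-P_1)^++O(J^{-p})$.
\end{cor}

\begin{proof}
Let $G$ be standard normal, and put
\[
 \mathsf P(y,\varsigma)=\EE\big(1-e^{y+\sqrt\varsigma G-\varsigma/2}\big)^+,\quad
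 I_t=\int_0^te^{2x_s}\dd s,\quad
 Y_t=\log P_0+\rho\int_0^te^{x_s}\dd W^1_s-\frac{\rho^2}2I_t .
\]
Conditioning on $W^1$, as in \cite{RT97}, gives
$\EE(1-P_1)^+=\EE\,\mathsf P(Y_1,(1-\rho^2)I_1)$. As a Gaussian convolution of
a bounded function, $\mathsf P$ satisfies
$|\partial_y^i\mathsf P|\le C_i\varsigma^{-i/2}$. It also satisfies
$2\partial_\varsigma\mathsf P=\partial_y^2\mathsf P-\partial_y\mathsf P$, so each
of its derivatives is bounded by a polynomial in $\varsigma^{-1/2}$.

Fix a smooth $\chi:\RR\to[0,1]$ that vanishes on $(-\infty,1/2]$ and equals $1$
on $[1,\infty)$. For $A\ge1$ let $\sigma(x)=e^x\chi(A+1-x)$. Define
$\tilde Y,\tilde I$ like $Y,I$, with $\sigma(x_s)$ in place of $e^{x_s}$. Each
derivative of $e^{-A}\sigma$ is bounded uniformly in $A$. Therefore
$X=(x,e^{-2A}\tilde Y,e^{-2A}\tilde I)$ solves an equation \eqref{eq:intro}
that satisfies Hypothesis~\ref{hyp:main}, with bounds independent of $A$. Put
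\[
 \varphi(x,y,\iota)=\mathsf P\big(e^{2A}y,(1-\rho^2)e^{2A}\iota\big)\,
 \chi(e^{4A}\iota),
\]
extended by zero to $\iota\le0$. Then $0\le\varphi\le1$ and
$\|\varphi\|_{C^{N+1}}\le e^{CA}$. On the event $\{\sup_t|x_t|\le A\}$ we have
$\tilde Y=Y$ and $\tilde I_1=I_1\ge e^{-2A}$, so that
$\varphi(X_1)=\mathsf P(Y_1,(1-\rho^2)I_1)$.

As $x$ is a continuous Gaussian process, Fernique's theorem bounds the
probability of the complementary event by $Ce^{-cA^2}$, for some $c>0$. Choose
$A=C'\sqrt{\ell+1}$ with $C'$ so large that $e^{-cA^2}\le J^{-p}$. By
Theorem~\ref{thm:main} with order $p+1$, the total error is at most
$Ce^{CA}J^{-p-1}+CJ^{-p}$. This is $O(J^{-p})$ because $e^{CA}/J$ is bounded
in $\ell$.
\end{proof}

\section{Unbiased estimation}\label{sec:unbiased}

The schemes at two successive levels are not close pathwise, so the usual
multilevel coupling is not available. We instead compare them on one randomly
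chosen step, in the spirit of \cite{AB21}, and sum over all outcomes of that
step. To bound the variance we apply the weak error estimate to two copies of
the scheme. Throughout this section $\|\varphi\|_{C^{N+1}}\le1$.

\begin{lem}\label{lem:pair}
Let $(Z_0,Z_0')$ be a pair of random states independent of $(\xi_i)$ and $W$.
Advance both by \eqref{eq:chain} with the same samples $\xi_i$. Then for
$j\le J$,
\[
 \Big|\EE\big[\varphi(g_{Z_j}(0))\,\varphi(g_{Z'_j}(0))\big]
 -\EE\big[\varphi(X^{Z_0}_{jh})\,\varphi(X^{Z'_0}_{jh})\big]\Big|
 \le C\big(1+[Z_0]+[Z_0']\big)^{N+1}h^p .
\]
\end{lem}

\begin{proof}
The pair $(X^z,X^{z'})$ solves \eqref{eq:sve} in $\RR^{2m}$ with the vector
fields $(V_a(x),V_a(x'))$. Thus \eqref{eq:lip} and Lemmas~\ref{lem:euler}
and~\ref{lem:moments} apply to it, with the payoff $\varphi(x)\varphi(x')$.

Suppose that $\osc_h(z)\le1$ and $\osc_h(z')\le1$. The increment of the pair is
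then $(F(z,\xi),F(z',\xi))$. It is linear in $\xi$, so its mixed moments up to
order $N$ are the same under $\nu_\ell$ as for $\xi(\Delta B)$. The bounds
\eqref{eq:remainder} and \eqref{eq:increment} hold for each component. The
three replacements in the proof of Proposition~\ref{prop:local} therefore bound
the error of one step by $C(\err_\ell(z)+\err_\ell(z'))$. If one of the two
oscillations exceeds $1$, this bound is trivial. Now telescope as in the proof
of Theorem~\ref{thm:main}, applying Lemma~\ref{lem:stability} to each copy.
\end{proof}

Let $Q_\ell(z,\cdot)$ be the law of $\Psi(z,\xi)$ at level $\ell$. Since
$\Lambda_\ell\subset\Lambda_{\ell+1}$, a state at level $\ell$ becomes a state
at level $\ell+1$ by adding zero components. This changes neither its curve nor
its oscillations. Hence
\[
 \mathsf s_z=Q_{\ell+1}^2(z,\cdot)-Q_\ell(z,\cdot)
\]
is a well-defined signed measure with finite support.

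\begin{defn}
With $J=2^\ell$, the \emph{correction} $\mathcal D_\ell$ is sampled as follows.
Choose $j$ uniformly from $\{0,\dots,J-1\}$, and run $j$ steps of level $\ell$
from $z_0$ to obtain $Z_j$. Draw a sequence $\boldsymbol\xi$ of $2(J-j-1)$
independent samples from $\nu_{\ell+1}$. For a state $z'$, let
$\Gamma(z',\boldsymbol\xi)=\varphi(g_{z''}(0))$, where $z''$ is reached from
$z'$ by the steps of level $\ell+1$ driven by $\boldsymbol\xi$. Put
\[
 \mathcal D_\ell=J\int\Gamma(z',\boldsymbol\xi)\,\mathsf s_{Z_j}(\mathrm dz').
\]
\end{defn}

\begin{prop}\label{prop:correction}
We have
$\EE\mathcal D_\ell=\EE\varphi(\hat X_{\ell+1})-\EE\varphi(\hat X_\ell)$ and
$\EE\mathcal D_\ell^2\le CJ^{2-p}$.
\end{prop}

\begin{proof}
Let $u_j$ be the expected payoff after $j$ steps of level $\ell$ followed by
$2(J-j)$ steps of level $\ell+1$. Then
$\EE[\mathcal D_\ell\mid j]=J(u_j-u_{j+1})$. Averaging over $j$ gives
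$u_0-u_J$, which is the first claim.

For the second claim fix $j$, and put $h=1/J$ and $\tau=1-(j+1)h$. Given $Z_j$,
let $Z^+,\tilde Z^+$ have law $Q_{\ell+1}^2(Z_j,\cdot)$ and let
$Z^-,\tilde Z^-$ have law $Q_\ell(Z_j,\cdot)$. We take the four states
conditionally independent, and independent of $\boldsymbol\xi$ and $W$. By
Lemma~\ref{lem:stability} each of them satisfies $[\,\cdot\,]\le C$. Expanding
the square and applying Lemma~\ref{lem:pair} at level $\ell+1$ gives
\begin{align}
 J^{-2}\,\EE[\mathcal D_\ell^2\mid j]
 &=\sum_{s,s'=\pm}ss'\,\EE\big[\Gamma(Z^s,\boldsymbol\xi)\,
 \Gamma(\tilde Z^{s'},\boldsymbol\xi)\big]\notag\\
 &=\sum_{s'=\pm}s'\,\EE\Big[\big(\varphi(X^{Z^+}_\tau)-\varphi(X^{Z^-}_\tau)\big)
 \,\varphi(X^{\tilde Z^{s'}}_\tau)\Big]+O(h^p).\label{eq:square}
\end{align}

Condition on $Z_j=z$ and $\tilde Z^{s'}=\tilde z$, and put
$\Xi(W)=\varphi(X^{\tilde z}_\tau)$. The expectation in \eqref{eq:square}
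becomes
\[
 \int U^\Xi_\tau\dd Q_{\ell+1}^2(z,\cdot)-\int U^\Xi_\tau\dd Q_\ell(z,\cdot).
\]
Apply Proposition~\ref{prop:local} twice at level $\ell+1$ to the first
integral, and once at level $\ell$ to the second. Both integrals are
approximated by the same number $U^{\Xi\circ\theta_h}_{\tau+h}(z)$. Their
difference is therefore at most
\[
 C\Big(\err_\ell(z)+\err_{\ell+1}(z)+\int\err_{\ell+1}\dd Q_{\ell+1}(z,\cdot)\Big).
\]
This bound does not depend on $\tilde z$. By \eqref{eq:err} and
Lemma~\ref{lem:stability}, its mean at $z=Z_j$ is at most $Ch^{p+1}$. Thus
\eqref{eq:square} is $O(h^p)$, uniformly in $j$.
\end{proof}

We finish by choosing the level at random, following \cite{McL11,RG15}.

\begin{thm}\label{thm:unbiased}
Assume Hypothesis~\ref{hyp:main}, take $p=5$, and let
$\varphi\in C_b^{N+1}(\RR^m)$. Let $\ell^*$ be independent of the other
variables, with $\PP(\ell^*=\ell)=\pi_\ell=3\cdot4^{-\ell-1}$ for $\ell\ge0$.
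Then
\[
 \mathcal Y=\varphi(\hat X_0)+\mathcal D_{\ell^*}/\pi_{\ell^*}
\]
satisfies $\EE\mathcal Y=\EE\varphi(X_1)$ and
$\EE\mathcal Y^2\le C\|\varphi\|_{C^{N+1}}^2$.
\end{thm}

\begin{proof}
By linearity we may assume that $\|\varphi\|_{C^{N+1}}\le1$.
Proposition~\ref{prop:correction} gives
\[
 \EE\big(\mathcal D_{\ell^*}/\pi_{\ell^*}\big)^2
 =\sum_\ell\pi_\ell^{-1}\,\EE\mathcal D_\ell^2
 \le C\sum_\ell4^\ell\,2^{-3\ell}<\infty .
\]
In particular $\mathcal Y$ is integrable, and
\[
 \EE\mathcal Y=\EE\varphi(\hat X_0)+\sum_\ell\EE\mathcal D_\ell
 =\lim_{\ell\to\infty}\EE\varphi(\hat X_\ell).
\]
By Theorem~\ref{thm:main} the limit is $\EE\varphi(X_1)$.
\end{proof}

\section{Computational cost analysis}\label{sec:cost}

We work in the real number model. Arithmetic operations, comparisons,
elementary functions, draws of a uniform random number, and evaluations of
$\varphi$ or of a derivative of $V_a$ each have unit cost. The Gauss rules of
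Lemma~\ref{lem:kernel} are regarded as part of the kernel data, available at a
cost polynomial in $n$. For a fractional kernel they are rescalings of two
rules, one on $[0,1]$ and one on $[1,2]$. The parameters $m,d,q,H,p$ are fixed.

\begin{prop}\label{prop:cost}
There is a constant $c$ such that, with $J=2^\ell$, the following hold.
\begin{enumerate}
\item[(i)] The law $\nu_\ell$ has $O((1+\ell)^c)$ atoms and is computed at cost
$O((1+\ell)^c)$.
\item[(ii)] A sample of $\hat X_\ell$ costs $O(J(1+\ell)^c)$. It requires the
derivatives of the vector fields at no more than $J$ points.
\item[(iii)] A sample of $\mathcal D_\ell$ costs $O(J(1+\ell)^c)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:kernel} and Notation~\ref{not:levels}, the number of rates is
$R=|\Lambda_\ell|=O((1+\ell)^3)$. The variable $w$ has $mR$ coordinates, and
$v$ has a bounded number. Since $|\alpha|\le N-1$, the signature has
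$D=O(R^N)$ scalar entries. Hence $K=O(R^{NM})$.

(i) The precomputation starts from a bounded number of atoms and performs
$n-\ell=O(1+\ell)$ doublings. Each doubling evaluates \eqref{eq:chen} for
$O(K^2)$ pairs. One evaluation is a truncated composition of polynomials of
bounded degree in $O(R)$ variables, and its cost is polynomial in $R$. The
procedure \textsc{Reduce} then evaluates at most $K$ monomials on each atom and
solves $O(K^2)$ linear systems of size $O(K)$.

(ii) One step draws an atom at cost $O(K)$ and evaluates \eqref{eq:step} at
cost $O(D)$. It uses the derivatives of the $V_a$ only at the point $g_z(0)$.

(iii) If $K$ denotes the bound at level $\ell+1$, the measure $\mathsf s_z$ has
at most $K^2+K$ atoms. Each of them is advanced by at most $2J$ steps.
\end{proof}

\begin{cor}\label{cor:cost}
Assume Hypothesis~\ref{hyp:main}, and let $\varphi\in C_b^\infty(\RR^m)$. The
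estimator $\mathcal Y$ has finite expected cost, precomputation included.
Consequently $\EE\varphi(X_1)$ can be estimated without bias, with root mean
square error at most $\eps$, at expected cost $O(\eps^{-2})$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:cost}, the expected cost is at most a constant times
$\sum_\ell4^{-\ell}2^\ell(1+\ell)^c<\infty$. By Theorem~\ref{thm:unbiased} it
suffices to average $O(\eps^{-2})$ independent copies of $\mathcal Y$.
\end{proof}

\end{document}
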